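\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prb}[thm]{Problem}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\cp}{\mathbin{\square}}

\title{Hamiltonian decompositions of 6-regular Cayley graphs\\ of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alspach conjectured in 1984 that the edges of every connected $2k$-regular Cayley graph of a finite abelian group can be partitioned into Hamiltonian cycles. The case $k=2$ was settled in 1989. The case $k=3$ has remained open despite a series of partial results.

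We prove the conjecture for $k=3$, with no restriction on the group or the generating set. In particular, involutions are allowed. It follows that every connected $7$-regular Cayley graph of a finite abelian group decomposes into three Hamiltonian cycles and a perfect matching.
\end{abstract}

\section{Introduction}

A \emph{Hamiltonian decomposition} of a finite graph is a family of Hamiltonian cycles which uses every edge exactly once. The classical example is Walecki's decomposition of the complete graphs of odd order, and many others are surveyed in \cite{ABS}. Complete graphs, circulants, hypercubes and products of cycles are all Cayley graphs of abelian groups, and the following conjecture treats them together. Throughout, $\Gamma$ is a finite abelian group, $S=-S$ is a subset of $\Gamma\setminus\{0\}$, and $\Cay(\Gamma,S)$ is the $|S|$-regular graph on $\Gamma$ in which $x$ is joined to $x+s$ for all $s\in S$.

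\begin{con}[Alspach \cite{A84,A85}]\label{c:alspach}
If $S$ generates $\Gamma$ and $|S|=2k$, then $\Cay(\Gamma,S)$ has a Hamiltonian decomposition.
\end{con}

Bermond, Favaron and Mah\'eo \cite{BFM} proved this for $k=2$. For general $k$, Liu \cite{L96,L03} proved it under minimality assumptions on $S$, and Alspach, Bryant and Kreher \cite{ABK} proved it for groups of prime-squared order. Analogues for infinite groups were obtained by Erde, Lehner and Pitz \cite{ELP}, and by Erde and Lehner \cite{EL}, who solved the infinite problem for $k=2$ and noted that the finite one is unresolved already for $k=3$.

The case $k=3$ has its own literature, beginning with Liu \cite{L94} and Fan, Lick and Liu \cite{FLL}. Dean \cite{D06,D07} dealt with circulants of odd order and with circulants in which one element of $S$ generates the group. Westlund, Liu and Kreher \cite{WLK} dealt with all groups of odd order. The closest results to ours are Westlund's \cite{W12,W14} for groups of even order, which are stated in Theorem~\ref{t:known}. The usual strategy is to factor out a generator, decompose the $4$-regular quotient, and lift the result. Two kinds of graphs have resisted it: those where $S$ contains involutions, and those where every such quotient is very small, has loops, or has a generator of order two. In the latter situation the quotient need not have a Hamiltonian decomposition at all. We settle both kinds, and so obtain the following.

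\begin{thm}\label{t:six}
Every connected $6$-regular Cayley graph of a finite abelian group has a Hamiltonian decomposition.
\end{thm}

For odd valency, the usual form of the conjecture asks for a decomposition into Hamiltonian cycles and one perfect matching. This was known for valency at most $5$, see \cite{AHL,BD}, and Theorem~\ref{t:six} yields the next case.

\begin{thm}\label{t:seven}
Every connected $7$-regular Cayley graph of a finite abelian group has a decomposition into three Hamiltonian cycles and a perfect matching.
\end{thm}

There are two main constructions. If $S$ contains involutions, we factor out two of them at once and prove a lifting lemma for the resulting quotient. If no useful quotient exists, we cut the graph into $4$-regular layers and join decompositions of the layers to each other. In both settings the main difficulty is that exchanging edges around a $4$-cycle often preserves the parity of the total number of cycles. We overcome it by keeping track of orientations, and by allowing one layer to be decomposed differently from the others.

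Our proof uses the earlier results listed in Theorem~\ref{t:known}, one of which is a published computer verification for graphs with at most $31$ vertices. The arguments given here need no further computation.

\section{Preliminaries}

\subsection{Known cases and switching}

The \emph{index} of a group element is the index of the subgroup it generates.

\begin{thm}\label{t:known}
A connected graph $G=\Cay(\Gamma,S)$ of even valency has a Hamiltonian decomposition in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item\label{k:four} $|S|=4$ \textup{\cite{BFM}}.
\item\label{k:small} $|\Gamma|\le 31$ \textup{(verified by Wagon, and independently by Bryant and Dean; see \cite[Section~1]{BD})}.
\item\label{k:prod} $G$ is the Cartesian product of a cycle and a $4$-regular graph with a Hamiltonian decomposition \textup{\cite{AS}}.
\end{enumerate}
If $S=\{\pm a,\pm b,\pm c\}$ has six elements, then the same holds in the following cases.
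\begin{enumerate}[label=(\alph*),start=4]
\item\label{k:odd} $|\Gamma|$ is odd \textup{\cite{WLK}}.
\item\label{k:unit} $c$ generates $\Gamma$ \textup{\cite{D06,D07}}.
\item\label{k:two} $c$ has index $2$ and $\sg{a,b}=\Gamma$ \textup{\cite{W12}}.
\item\label{k:generic} $|\Gamma|$ is even, $c$ has index at least $4$, and $2a,2b\notin\sg c$ \textup{\cite{W14}}.
\end{enumerate}
\end{thm}

By a \emph{colouring} we mean a partition of the edges into $2$-factors, called red, blue and (if there are three) green. To \emph{switch} a cycle whose edges alternate between two colours is to exchange these colours on it. This gives another colouring. Switching is the standard tool in this area, see for instance \cite{AS,L94,ELP}. We mostly apply it to \emph{squares}, that is, $4$-cycles $xyy'x'$. When $xy$ and $x'y'$ are directed, we say that they \emph{point the same way} if their tails are $x,x'$ or $y,y'$.

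\begin{obs}\label{o:switch}
Suppose that we switch a square in which $xy$ and $x'y'$ are red.
\begin{enumerate}
\item If these edges lie on different red cycles, then the two cycles are merged. An orientation of the merged cycle induces orientations of the old ones in which $xy$ and $x'y'$ point opposite ways.
\item If they lie on the same red cycle and point the same way along it, then this remains a single cycle. One of the two paths between the edges is reversed relative to the other.
\end{enumerate}
\end{obs}

\subsection{Structure of the remaining graphs}

\begin{dfn}
Let $F=\Cay(\Delta,T)$ be connected and $4$-regular, let $\phi\in\Delta$ and $q\ge2$, with $\phi\neq0$ if $q=2$. The graph $F_{q,\phi}$ has vertex set $\Delta\times\{0,\dots,q-1\}$. Each \emph{layer} $\Delta\times\{i\}$ carries a copy of $F$. The other edges are \emph{vertical}, and fall into $q$ \emph{gaps}:
\begin{itemize}
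\item gap $i$ joins $(x,i-1)$ to $(x,i)$, for $1\le i<q$;
\item gap $q$ joins $(x,q-1)$ to $(x+\phi,0)$.
\end{itemize}
The $q$ vertical edges listed for a given $x$ form \emph{column} $x$. The cosets of $\sg\phi$ in $\Delta$ are called \emph{classes}, and $g$ denotes their number.
\end{dfn}

The graph $F_{q,\phi}$ is a Cayley graph of $(\Delta\oplus\Z)/\sg{(\phi,-q)}$. Conversely, if $S=T\cup\{\pm a\}$ is a generating set of size six and $\Delta=\sg T$ has index $q\geq 2$, then $\Cay(\Gamma,S)\simeq F_{q,qa}$. The vertical edges form $g$ cycles, one for each class. Up to isomorphism, $F_{q,\phi}$ depends only on $F$, on $q$, and on the conjugacy class of the translation by $\phi$ in $\operatorname{Aut}F$. In particular $F_{q,\phi}\simeq F_{q,-\phi}$.

\begin{prp}\label{p:structure}
Let $G=\Cay(\Gamma,S)$ be connected and $6$-regular, and suppose that Theorem~\ref{t:known} does not apply to it. Then $|\Gamma|\ge32$ and one of the following holds.
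\begin{enumerate}[label=(\Alph*)]
\item\label{s:inv} $S$ contains distinct involutions $u,v$ with $u+v\notin S$.
\item\label{s:three} $S=\{\pm a,\pm b,\pm c\}$, where $\sg a,\sg b,\sg c$ are distinct subgroups of index $3$.
\item\label{s:layer} $G\simeq F_{q,\phi}$, where $\phi\ne0$, $T=\{\pm b,\pm c\}$, and both $b$ and $c$ have index at most $2$ in $\Delta$. Moreover, either $g\in\{2,3\}$, or $g=4$ and $\sg\phi=\sg{2c}$.
\end{enumerate}
\end{prp}

\begin{proof}
We know that $|\Gamma|$ is even and at least $32$. The number of involutions in $S$ is even. If it is positive, then these involutions together with $0$ cannot form a group, which gives \ref{s:inv}. So let $S=\{\pm a,\pm b,\pm c\}$. No element of $S$ has index $1$.

Suppose that all indices are $2$ or $3$. If the three cyclic subgroups are distinct, then any two of them generate $\Gamma$, and Theorem~\ref{t:known}\ref{k:two} leaves only \ref{s:three}. Otherwise we may assume that $\sg b=\sg c$. Suppose instead that $c$ has the largest index and that this is at least $4$. By Theorem~\ref{t:known}\ref{k:generic} we may assume that $2b\in\sg c$, and the order of $b$ is at least that of $c$.

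In both situations $\Delta=\sg{b,c}$ has index $q\ge2$, and $b,c$ have index at most $2$ in $\Delta$. Hence $G\simeq F_{q,\phi}$ with $\phi=qa$, and $\phi\neq0$ by Theorem~\ref{t:known}\ref{k:four} and \ref{k:prod}. Since $\sg a\cap\Delta=\sg\phi$, the index of $a$ is $g$, so $g\ge2$. If $g\ge4$, then Theorem~\ref{t:known}\ref{k:generic} applied to $a$ shows that one of $2b,2c$, say $2c$, lies in $\sg\phi$. As $2c$ has index at most $4$ in $\Delta$, we obtain \ref{s:layer}.
\end{proof}

\section{Hamiltonian decompositions of 6-regular Cayley graphs}

\subsection{Factoring out two involutions}\label{s:klein}

Let $G$ be $6$-regular, let $u,v$ be as in \ref{s:inv}, and put $K=\sg{u,v}$. Each coset of $K$ induces a $4$-cycle, which we call a \emph{ring}. Every other edge lies in a $K$-orbit of four edges, which is a perfect matching between two rings. The rings and these orbits are the vertices and edges of a loopless, vertex-transitive, $4$-regular multigraph $Q$.

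Suppose that $Q$ is decomposed into a red and a blue Hamiltonian cycle. Lift these colours to $G$ and colour the rings green. We use two operations.

Above each edge of $Q$ there are two squares containing $u$-edges and two containing $v$-edges. Switching one of them is a switch of \emph{type} $u$ or $v$ respectively.

Above an edge $xy$ of $Q$ there is also an alternating $8$-cycle, formed by the four matching edges, the $u$-edges of $x$ and the $v$-edges of $y$. Switching it is a \emph{zigzag from $x$ to $y$}. Similar operations appear in work on Cartesian products \cite{AS,Stong}. After a zigzag, the $v$-edges of $x$ and the $u$-edges of $y$ are still green and available for switches.

In the next two lemmas, all switched cycles are assumed to be edge-disjoint.

\begin{lem}\label{l:strands}
Let $C$ be the red or the blue cycle of $Q$. Each of the following makes the corresponding colour a Hamiltonian cycle of $G$.
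\begin{enumerate}
\item A zigzag from $x$ to $y$, where $xy\in C$, either alone or together with switches above two edges of $C-xy$. The switch nearer to $x$ has type $v$ and the other has type $u$.
\item Switches above edges $e_0,\dots,e_{2j}$, where $j\ge1$, occurring in this cyclic order on $C$ and having alternating types. The squares above $e_{2j}$ and $e_0$ must be \emph{complementary}: between them they cut all four lifts of the subpath of $C$ from $e_{2j}$ to $e_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Above a subpath of $C$ there are four strands, which we label by $K$. Move along $C$, and say that the strands are \emph{$u$-paired} if the part of the colour class already passed consists of two paths, joining strand $0$ to $u$ and strand $v$ to $u+v$. Define \emph{$v$-paired} in the same way. These notions are invariant under translating the labels.

A switch of type $v$ turns $u$-paired strands into $v$-paired ones. Indeed, if it cuts strands $0$ and $v$, then it joins the two old paths into one from $u$ to $u+v$, and starts a new path from $0$ to $v$. The same holds with $u$ and $v$ exchanged.

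In the first case the strands start $u$-paired at $x$ and arrive $u$-paired at $y$, where the $v$-edges close them into one cycle. In the second case, let $e_0$ have type $u$. The two complementary switches start $u$-paired strands. These are $v$-paired after $e_1,\dots,e_{2j-1}$, and the other two $u$-edges of the complementary squares close them into one cycle.
\end{proof}

Given an orientation of every ring, call an edge of $Q$ \emph{aligned} if its matching carries the orientation of one ring to that of the other. Call a cycle of $Q$ \emph{positive} if it has an even number of aligned edges, and \emph{negative} otherwise. This does not depend on the orientations.

\begin{lem}\label{l:rings}
Let $H$ be a connected spanning subgraph of $Q$. Perform one operation above each edge of $H$, at most one of them a zigzag. Then green becomes a Hamiltonian cycle if $H$ is a tree. The same holds if $H$ has exactly one cycle, provided that this cycle is positive when it contains a zigzag edge and negative when it does not.
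\end{lem}

\begin{proof}
Label the rings of a zigzag from $x$ to $y$ by $K$, so that matched vertices have equal labels. The zigzag merges them into the green cycle
\[
0_x,\ v_x,\ v_y,\ (u+v)_y,\ (u+v)_x,\ u_x,\ u_y,\ 0_y .
\]
This cycle induces the orientation $0,v,u+v,u$ on both rings, so it makes $xy$ aligned. The statement for trees now follows from Observation~\ref{o:switch}(1).

If $H$ has a cycle, postpone the switch above one of its edges $e$. The other operations give a green Hamiltonian cycle. It orients the rings so that the zigzag edge, if present, is the only aligned edge of $H-e$. By assumption $e$ is then aligned, and Observation~\ref{o:switch}(2) applies to the last switch.
\end{proof}

\begin{lem}\label{l:lift}
If $Q$ has $n\ge8$ vertices and has a Hamiltonian decomposition, then $G$ has a Hamiltonian decomposition.
\end{lem}

\begin{proof}
Let $R$ and $B$ be the red and blue cycles of $Q$.

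\smallskip\noindent\emph{Case 1: $Q$ is simple.} Take a blue path $xyz$. The graph $R-\{x,y\}$ consists of two paths $P,P'$, where $z\in P'$. We choose a subgraph $H$ whose blue edges are $xy$, $yz$ and one further edge $e$.

If $n$ is odd, let $e$ join $P$ to $P'$. Such an edge exists because $B-\{x,y\}$ is connected. Let the red edges of $H$ be the $n-4$ edges of $P\cup P'$. Then $H$ is a spanning tree.

If $n$ is even, take also the red edge from $x$ to $P$. These $n-3$ red edges form a spanning tree together with $xy$ and $yz$. Orient the rings so that $xy$ is the only aligned edge of this tree. If some other blue edge is aligned, take it as $e$. The cycle of $H$ then satisfies the condition of Lemma~\ref{l:rings}, with the zigzag at $xy$.

We claim that such an $e$ exists for some choice of $xyz$. If not, then $B$ is negative, while for every blue edge $xy$ all cycles of $Q-\{x,y\}$ are positive. Since $R$ is connected, some red edge joins two vertices at odd distance on $B$. This chord splits $B$ into two cycles, each of which avoids two consecutive vertices of $B$. Both are positive, so $B$ is positive, a contradiction.

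Now perform a zigzag from $x$ to $y$, and give $e$ type $v$ and $yz$ type $u$. Number the red edges of $H$ cyclically as $e_0,\dots,e_{2j}$, noting that $j\ge2$. Give type $u$ to those of even index and type $v$ to the others. We choose the starting point so that the red edge of $H$ at $x$, if there is one, has odd index, and so that $e_0,e_{2j}$ are not both incident with $z$. At least $j$ starting points satisfy the first condition, and at most one violates the second.

It remains to choose edge-disjoint squares. Only type $v$ is used at $x$, and only type $u$ at $y$. Choose the square above $e$ arbitrarily. The red edges of type $v$ form a matching, and each meets $e$ in at most one ring, so their squares can avoid it. Next choose squares above the red edges of type $u$, complementary above $e_{2j}$ and $e_0$. At most one of these meets the ring $z$ and none meets $y$, so a square above $yz$ is still available. Lemmas~\ref{l:strands} and~\ref{l:rings} finish this case.

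\smallskip\noindent\emph{Case 2: $Q$ has double edges.} Each double edge has one red and one blue member, and we may exchange their colours. By vertex-transitivity, either every edge or every second edge of $R$ is doubled. List the edges of $R$ as $h_1,\dots,h_n$, with $h_1,h_3,h_5$ doubled. Let $h_1=xy$, where $y$ is an end of $h_2$.

Suppose that $n$ is odd or that $R$ is positive. Make $h_1$ blue and perform a zigzag from $x$ to $y$ above it. If $n$ is odd, apply Lemma~\ref{l:strands}(2) to $h_3,\dots,h_n$, starting with type $v$. If $n$ is even, apply it to $h_3,\dots,h_n,h_2$, starting with type $u$. In both cases the types at $x$ and $y$ are the available ones, and Lemma~\ref{l:rings} applies.

Finally, suppose that $n$ is even and $R$ is negative. Make $h_1,h_3,h_5$ blue. Apply Lemma~\ref{l:strands}(2) to $h_1,h_3,h_5$, starting with type $u$, and to
\[
h_7,h_8,\dots,h_n,h_2,h_4,h_6,
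\]
starting with type $v$. Edge-disjointness and complementarity only constrain the pairs $h_nh_1$, $h_1h_5$, $h_5h_4$, $h_2h_3$ and $h_6h_7$. In each pair, either choice of square above one edge leaves a valid choice above the other. The pairs form a forest, so all constraints can be met. Lemma~\ref{l:rings} applies to the negative cycle $h_1\dots h_n$.
\end{proof}

\subsection{Joining the layers}

We turn to $F_{q,\phi}$ with $\phi\ne0$. Colour the vertical edges green, and give each layer a decomposition into a red and a blue Hamiltonian cycle. For an edge $xy$ of $F$, the square \emph{over $xy$ in gap $i$} consists of the edges of columns $x$ and $y$ in that gap and the two layer edges joining their ends. In gap $q$ these layer edges are $xy$ in the last layer and $xy+\phi$ in layer $0$.

Let $W$ be a directed path in $F$ with two or four edges. Its first edge, and its third if it has one, are called \emph{leading}. To \emph{run $W$ through $\ell$ gaps} is to switch, in gaps $1,\dots,\ell$, the squares over the leading edges in the odd gaps and the squares over the other edges in the even gaps.

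\begin{dfn}
A \emph{frame} for a Hamiltonian decomposition $\D$ of $F$ is the union of a red path and a blue path, each with two edges, which are either vertex-disjoint or together form a path with four edges. In the first case the frame is \emph{split}. To \emph{install} a frame, we direct its components, use $\D$ in layers $1,\dots,q-1$, and run each component through $q-1$ gaps. In layer $0$ we may use any Hamiltonian decomposition which agrees with $\D$ on the colours of the two leading edges. Unless stated otherwise, we use $\D$ there too.
\end{dfn}

By Observation~\ref{o:switch}(1), installing a frame makes red and blue Hamiltonian. The next lemma controls green. Its first part is a version of the device of inserting two layers, which is used for $4$-regular graphs in \cite{BFM} and \cite{EL}.

Call a list of edges of $F$ \emph{connecting} if, after each class is identified to a vertex, it becomes a spanning tree, or a spanning tree with one more edge which closes a cycle of odd length. A loop counts as such a cycle.

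\begin{lem}\label{l:green}
\begin{enumerate}
\item The effect on the number of green cycles of running $W$ through $\ell\geq1$ gaps depends only on the parity of $\ell$. Thus, for odd $\ell$ it is that of one switch over each leading edge, and for even $\ell$ it is that of one switch over each edge of $W$.
\item Starting from the vertical edges, edge-disjoint switches over the members of a connecting list make green Hamiltonian.
\item Let $\ell$ be even. Suppose that green is Hamiltonian and contains columns $x,y,z$ in gaps $1,\dots,\ell$. Then for one of $W=xyz$ and $W=zyx$, running $W$ through $\ell$ gaps leaves green Hamiltonian.
\end{enumerate}
\end{lem}

\begin{proof}
For the first part, the copy of $W$ in each of the layers $1,\dots,\ell-1$ becomes green. In each gap exactly one column of $W$ stays green, alternately the last and the first, and these edges join the copies end to end. Increasing $\ell$ by two therefore changes the lengths of green paths but not their ends, and it creates no cycle.

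For the second part, switch over the tree edges first. This gives a Hamiltonian cycle. It runs through all columns of a class in one direction, and through classes adjacent in the tree in opposite directions. The two green edges of the remaining square, if there is one, then point the same way.

For the third part, remove the three vertical paths. Three green paths remain, and they pair up the three lower and the three upper ends. Running $xyz$ joins the lower ends of $x,y$, joins the upper ends of $y,z$, and joins the remaining two ends.

Suppose that all three remaining paths go from an upper to a lower end. They then define a cyclic permutation of $x,y,z$. Running $xyz$ fails only if this permutation sends $x$ to $z$, and running $zyx$ fails only if it sends $z$ to $x$. These cannot both happen.

Otherwise one remaining path joins two lower ends and one joins two upper ends. Since green is connected, they use different pairs of columns. Running $xyz$ fails only if the lower pair is $xy$ or the upper pair is $yz$. Running $zyx$ fails only if the lower pair is $yz$ or the upper pair is $xy$. Again these cannot both happen.
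\end{proof}

The green edges do not depend on how the layers were decomposed. We may therefore fix the directions of a frame first, and choose the decomposition of layer $0$ afterwards.

Sometimes a frame alone leaves the wrong number of green cycles. The following lemma supplies one more switch.

\begin{lem}\label{l:extra}
After a frame has been installed, any one of the following switches leaves red and blue Hamiltonian.
\begin{enumerate}
\item The switch in gap $1$ over an edge $e$ disjoint from the leading edges. Here $e$ must have the colour of a leading edge $e_0$ in both layers $0$ and $1$, and the two layer cycles of this colour, when oriented to agree on $e_0$, must disagree on $e$.
\item For odd $q$ and a component $xyz$ of a split frame, the switch over $xy$ in gap $q$, provided that the cycle of layer $0$ passing from $x$ to $y$ also passes from $x+\phi$ to $y+\phi$.
\item For even $q$ and such a component, the switch over $yz$ in gap $q$, provided that the cycle of layer $0$ passing from $x$ to $y$ also passes, along a different edge, from $z+\phi$ to $y+\phi$.
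\end{enumerate}
In the last two cases, the result is that $xyz$ has been run through all $q$ gaps.
\end{lem}

\begin{proof}
Orient the Hamiltonian cycle of the relevant colour. By Observation~\ref{o:switch}(1), the induced orientations of consecutive layer cycles disagree on the edge over which they were joined. In the first case they therefore agree on $e$. In the other cases, let layer $0$ be oriented from $x$ to $y$. In layer $i\geq1$ the path $xyz$ is then oriented forwards exactly when $i$ is even. So in every case the two layer edges of the additional square point the same way, and Observation~\ref{o:switch}(2) applies.
\end{proof}

In the first case, $e$ may contain the last vertex of a component $W$. This does not affect Lemma~\ref{l:green}(1), since it only changes the green edge by which the copy of $W$ in layer $1$ is entered.

\subsection{Layers with two generators of index at most two}

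Throughout this subsection, $F_{q,\phi}$ is as in \ref{s:layer}, and $f=|\Delta|$. As $g$ is a proper divisor of $f$ with $g\geq2$, we have $f=6$ or $f\ge8$.

Let $\D$ be the colouring of $F$ in which the $b$-edges are blue and the $c$-edges are red. For $w\in\Delta$, let $\D_w$ be obtained from $\D$ by switching the square $w,w+b,w+b+c,w+c$. By Observation~\ref{o:switch}, each $\D_w$ is a Hamiltonian decomposition. A given edge changes colour for exactly two values of $w$.

If $b$ generates $\Delta$, we always take $\Delta=\Z_f$, $b=1$ and $2\le c<f/2$. The blue cycle of $\D_w$ then runs backwards along the interval $[w+1,w+c]$ and forwards elsewhere. If $b$ has index $2$, then this cycle runs along the two cosets of $\sg b$ in opposite directions.

We also note that if $f\ge10$, then in any Hamiltonian decomposition every monochromatic path with two edges lies in a split frame. Indeed, deleting its vertices from the other cycle leaves at least seven vertices on at most three paths.

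\begin{lem}\label{l:six}
If $f=6$, then $F_{q,\phi}$ has a Hamiltonian decomposition.
\end{lem}

\begin{proof}
We may assume that $b=1$, $c=2$ and $\phi\in\{2,3\}$. The blue and red cycles of $\D_0$ are $(0,2,1,3,4,5)$ and $(0,1,5,3,2,4)$. Consider the frame $(3,5,1,2,0)$. Its leading edges are connecting for both values of $\phi$, which settles even $q$.

Let $q$ be odd and $\phi=2$, and write $x^-=(x,0)$ and $x^+=(x,q-1)$. After installing the frame, the green paths outside gap $q$ have ends $3^-5^-$, $1^-2^-$, $5^+1^+$, $2^+0^+$, $0^-3^+$ and $4^-4^+$. Gap $q$ joins them into the single cycle
\[
3^+,\,5^-,\,3^-,\,1^+,\,5^+,\,1^-,\,2^-,\,0^+,\,2^+,\,4^-,\,4^+,\,0^- .
\]

Let $q$ be odd and $\phi=3$. Here we do not use a frame. In layer $i$ put $j=\min(i,2)$, take $\D_j$, and recolour the red edge $\{j,j+1\}$ and the blue edge $\{j+3,j+4\}$ green. Join the red Hamiltonian paths of the layers through columns $1,2,3,2,3,\dots,3$ in gaps $1,\dots,q$. Join the blue ones through columns $4,5,0,5,0,\dots,0$. This gives two Hamiltonian cycles. The remaining edges form four strands, which enter layer $0$ at $1,2,4,5$ and next enter it at $2,4,5,1$ respectively. So they form a Hamiltonian cycle as well.
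\end{proof}

\begin{lem}\label{l:easy}
Let $f\ge8$ and $F\not\simeq K_{4,4}$. If $g=3$, or if $g=2$ and one of $b,c$ lies in $\sg\phi$, then $F_{q,\phi}$ has a Hamiltonian decomposition.
\end{lem}

\begin{proof}
We first find a split frame with a component $P$ whose two edges are connecting.

Let $f\ge10$ and take any Hamiltonian decomposition. If $g=3$, then no edge lies within a class, so either cycle has three consecutive vertices in different classes. If $g=2$, then one of the cycles has an edge within a class, and hence has such an edge next to an edge between the classes. In both cases we obtain $P$, and it extends to a split frame.

If $f\in\{8,9\}$, then up to isomorphism $\Delta=\Z_f$, $b=1$ and $c=2$. For $f=8$, use $\D_0$ with $P=(0,2,1)$ and second component $(7,5,3)$. For $f=9$, use $\D$ with $P=(3,4,5)$ and second component $(7,0,2)$.

If $q$ is odd, then running $P$ makes green Hamiltonian, and we direct the other component by Lemma~\ref{l:green}(3). If $q$ is even, direct the other component arbitrarily. One of the two edges of $P$ forms a connecting list with its leading edge, and we direct $P$ so that this edge leads.
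\end{proof}

We are left with the case $g=2$ and $b,c\notin\sg\phi$, and the case $g=4$. Suppose that one of $b,c$ generates $\Delta$. If $g=2$, then both do, since $\sg\phi$ is the only subgroup of index $2$. If $g=4$, then the generator is $b$. The next three lemmas therefore cover all possibilities with $F\not\simeq K_{4,4}$.

\begin{lem}\label{l:units}
Suppose that $g=2$ and that both $b$ and $c$ generate $\Delta$. If $f\ge10$, or if $f=8$ and $q$ is even, then $F_{q,\phi}$ has a Hamiltonian decomposition.
\end{lem}

\begin{proof}
Here $\D$ is a Hamiltonian decomposition, $c\ge3$ is odd, $\phi$ is even, and every edge of $F$ joins the two classes.

If $q$ is odd, take any split frame for $\D$. By Lemma~\ref{l:extra}(2) we may run one component through all $q$ gaps, which makes green Hamiltonian. Direct the other by Lemma~\ref{l:green}(3).

Next let $q$ be even and $\phi\ne\pm2$, so that $f\ge10$. Take a split frame for $\D$. Running the red component through $q-1$ gaps makes green Hamiltonian. By Lemma~\ref{l:green}(3), we can direct the blue component $xyz$ so that running it through $q$ gaps preserves this. It remains to choose layer $0$ so that Lemma~\ref{l:extra}(3) applies.

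In some order, the edges $xy$ and $yz+\phi$ are $\{t,t+1\}$ and $\{t+j,t+j+1\}$, with $3\le j\le f/2$. As $j+c<f$, both $\D_{t+j-1}$ and $\D_{t+1-c}$ keep these edges blue and reverse exactly one of them. The two switched squares have no $c$-edge in common, so one of these decompositions keeps the other leading edge red. Use it in layer $0$.

Finally let $q$ be even and, without loss of generality, $\phi=2$. Install the frame $(2,1,0,c,2c)$ for $\D$, with $\D_{-c}$ in layer $0$. This decomposition reverses $e=\{-2,-1\}$ but not $\{1,2\}$, so Lemma~\ref{l:extra}(1) allows a switch over $e$. The effect on green is that of the three switches over $\{0,c\}$, $\{2,1\}$ and $\{-2,-1\}$. They cut the two green cycles into six paths. Writing $x\to y$ for the path going upwards from column $x$ to column $y$, they rejoin these paths in the cyclic order
\[
0\to2,\quad 1\leftarrow-1,\quad -2\to0,\quad c\leftarrow1,\quad 2\to-2,\quad -1\leftarrow c .
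\]
Hence green is Hamiltonian.
\end{proof}

\begin{lem}\label{l:four}
If $g=4$ and $b$ generates $\Delta$, then $F_{q,\phi}$ has a Hamiltonian decomposition.
\end{lem}

\begin{proof}
The classes are the residues modulo $4$. We have $c\equiv2\pmod4$ and $2c\le f-4$.

If $q$ is odd, install the frame $(c+1,c,2c,2c+1,2c+2)$ for $\D_0$. It passes through the classes $3,2,0,1,2$, so its four edges are connecting.

If $q$ is even, install the frame $(-2,-1,0,c,2c)$ for $\D_{c+1}$, with $\D_1$ in layer $0$. The edges $e=\{c+2,c+3\}$ and $e_0=\{-2,-1\}$ are blue in both decompositions. The first decomposition reverses $e$ but not $e_0$, and the second reverses neither. So Lemma~\ref{l:extra}(1) allows a switch over $e$. The leading edges and $e$ join the pairs of classes $\{2,3\}$, $\{0,2\}$ and $\{0,1\}$, and are therefore connecting.
\end{proof}

\begin{lem}\label{l:halves}
Suppose that $b$ and $c$ both have index $2$ and that $F\not\simeq K_{4,4}$. If $g=4$, or if $g=2$ and $b,c\notin\sg\phi$, then $F_{q,\phi}$ has a Hamiltonian decomposition.
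\end{lem}

\begin{proof}
The subgroup $\Delta_0=\sg b\cap\sg c=\sg{2b}=\sg{2c}$ has index $4$, and $f\ge12$. Let $E=\Delta_0\cup(b+c+\Delta_0)$. Then $\sg\phi$ is $\Delta_0$ if $g=4$, and $E$ if $g=2$.

We need a second kind of decomposition $\mathcal Z$. Its blue edges are $\{x,x+b\}$ for $x\in E$ and $\{x,x+c\}$ for $x\in\sg b$. Its two colour classes are
\[
0,\ b,\ b+c,\ 2b+c,\ 2b,\ \dots\qquad\text{and}\qquad b,\ 2b,\ 2b-c,\ 3b-c,\ 3b,\ \dots
\]
Each visits the four cosets of $\Delta_0$ and then repeats with a shift of $2b$, so both are Hamiltonian cycles. Unlike the blue cycle of $\D_w$, the blue cycle of $\mathcal Z$ traverses all its $b$-edges in the same direction.

Let $q$ be odd. Use $\mathcal Z$ with the split frame consisting of $(0,b,b+c)$ and a translate of $(2b,2b-c,3b-c)$ by an element of $\Delta_0$. At most two of the $f/4\geq 3$ translates meet the first path. Since $\phi\in E$, Lemma~\ref{l:extra}(2) lets us run the blue component through all $q$ gaps, so that it acts as one switch over $\{0,b\}$. If $g=4$, this edge and the two red edges are connecting. If $g=2$, it is connecting by itself, and we direct the red component by Lemma~\ref{l:green}(3).

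Now let $q$ be even. Consider the disjoint paths $(b,0,-b)$ and $(c,2c,3c)$, and the edge $e=\{b+c,2b+c\}$. As $f>10$, these five edges keep their colours in some $\D_w$. The two paths form a split frame for it.

If $g=4$, install this frame with $\mathcal Z$ in layer $0$. There $\{0,b\}$ and $e$ are blue and $\{c,2c\}$ is red. The two blue edges lie in different cosets of $\sg b$, so Lemma~\ref{l:extra}(1) allows a switch over $e$. These three edges are connecting.

If $g=2$, running the red component through $q-1$ gaps makes green Hamiltonian. Direct the blue component $xyz$ by Lemma~\ref{l:green}(3) with $\ell=q$. In layer $0$ use some $\D_{w'}$ in which the leading edges and $yz+\phi$ keep their colours. Since $\phi\notin\sg b$, the edges $xy$ and $yz+\phi$ lie in different cosets of $\sg b$, and Lemma~\ref{l:extra}(3) applies.
\end{proof}

\subsection{Proofs of the main results}

We shall use the fact that a semiregular automorphism of $K_{4,4}$ is determined up to conjugacy by its order and by whether it exchanges the two sides.

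\begin{lem}\label{l:involutions}
If $|\Gamma|\ge32$ and \ref{s:inv} holds, then $G$ has a Hamiltonian decomposition.
\end{lem}

\begin{proof}
Let $K$ and $Q$ be as in Section~\ref{s:klein}. If $Q$ is simple, then we are done by Theorem~\ref{t:known}\ref{k:four} and Lemma~\ref{l:lift}. Otherwise $S\setminus K$ has at most three distinct images in $\Gamma/K$, a group of order at least $8$. If they are all involutions, then $Q$ is a cube with the edges in one direction doubled. If not, then $Q$ is either a doubled cycle, or a prism or M\"obius ladder with doubled rungs.

A doubled cycle has a Hamiltonian decomposition. So does a bipartite prism or M\"obius ladder with doubled rungs, which includes the cube: take the two cycles which alternate between crossing a rung and advancing to the next rung. By Lemma~\ref{l:lift}, only the non-bipartite ladders remain.

In this case $S=T\cup\{\pm a\}$ with $T=\{u,v,w,w'\}$ and $w'-w\in K$, and $\Delta=\sg T$ has order $8$. Hence $G\simeq F_{q,\phi}$ with $q\ge4$, and we may assume that $\phi\neq0$ by Theorem~\ref{t:known}\ref{k:prod}. Either $w'-w=u+v$ and $F\simeq K_{4,4}$, or without loss of generality $w'-w=u$ and $F\simeq K_4\cp K_2$. The ladder $Q$ is bipartite exactly when
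\begin{equation}\label{e:bip}
\phi\in K\text{ and $q$ is even,}\qquad\text{or}\qquad\phi\notin K\text{ and $q$ is odd.}
\end{equation}

Suppose that $2\phi=0$. We may then assume that $\Delta\simeq\Z_2^3$. Indeed, otherwise $\phi\in K$, and $F$ together with the action of $K$ on it depends only on $w'-w$. Now all elements of $T$ are involutions, and we may change our choice of $K$. If $F\simeq K_{4,4}$, then any two elements of $T$ will do. Every non-zero element lies in some but not all of the subgroups they generate, so \eqref{e:bip} can be arranged. If $F\simeq K_4\cp K_2$, we may use $\sg{u,v}$, $\sg{w,v}$ or $\sg{w',v}$, and \eqref{e:bip} can be arranged unless $\phi=v$ and $q$ is odd.

If $2\phi\neq0$, then $\phi$ has order $4$ and lies outside $K$, so we may assume that $q$ is even. We now treat these remaining graphs directly.

Let $F\simeq K_4\cp K_2$. Call the vertices of one $K_4$ by the names $1,2,3,4$, where $2$ and $4$ differ by $u$, and write $i'=i+v$. Use the Hamiltonian cycles
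\[
(1,2,3,4,4',3',2',1')\qquad\text{and}\qquad(2,4,1,3,3',1',4',2').
\]
If $\phi=v$ and $q$ is odd, then the four edges of the split frame $(1,2,3)$, $(3',1',4')$ are connecting. If $\phi$ has order $4$ and $q$ is even, then $\sg\phi$ contains $u$ but not $v$, so the leading edges of the frame $(2,4,1,1',2')$ are connecting.

Let $F\simeq K_{4,4}$, with $\phi$ of order $4$ and $q$ even. We identify $F$ with $\Cay(\Z_8,\{\pm1,\pm3\})$. If $\phi$ preserves the sides, then it is conjugate to translation by $2$, and Lemma~\ref{l:units} applies. Otherwise each of its two orbits has two vertices on each side. Choose the identification so that $2,1,0$ lie in one orbit and $3$ in the other. The leading edges of the frame $(2,1,0,3,6)$ for $\D$ are then connecting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:six}]
We go through the cases of Proposition~\ref{p:structure}. Case \ref{s:inv} is Lemma~\ref{l:involutions}.

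Case \ref{s:layer} is covered by Lemmas~\ref{l:six}--\ref{l:halves}, unless $F\simeq K_{4,4}$. Then $\phi$ has order $2$ or $4$. All four conjugacy classes of semiregular automorphisms of these orders occur as translations of
\[
\Cay\bigl(\Z_4\oplus\Z_2,\{\pm(1,0),(0,1),(2,1)\}\bigr)\simeq K_{4,4}.
\]
So $G$ is isomorphic to a graph covered by Lemma~\ref{l:involutions}.

In case \ref{s:three} we have $\Gamma/3\Gamma\simeq\Z_3^2$, and $a,b,c$ span three different lines of this quotient. Choose their signs so that $a+b+c\in3\Gamma$, and take distinct non-zero $t,t'\in3\Gamma$. Colour the edges by their generators and switch the edge-disjoint squares
\[
(0,a,a+b,b),\qquad t+(0,b,b+c,c),\qquad t'+(0,c,c+a,a).
\]
The first and third join the $a$-cycle $\sg a$ to the other two $a$-cycles, namely $b+\sg a$ and $c+\sg a=-b+\sg a$. The other colours behave in the same way, so all three become Hamiltonian.
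\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:seven}]
The verification in \cite{BD} includes graphs of odd valency, so we may assume that $|\Gamma|\ge32$. Since $|S|$ is odd, $S$ contains an involution $u$. If $S\setminus\{u\}$ generates $\Gamma$, apply Theorem~\ref{t:six} to it and take the $u$-edges as the matching.

Otherwise $G\simeq H\cp K_2$, where $H$ is a connected $6$-regular Cayley graph of an abelian group of order at least $16$. Decompose $H$ by Theorem~\ref{t:six}, and greedily choose three disjoint edges, one from each cycle. For each cycle, delete the chosen edge from both of its copies and join the resulting paths by two $u$-edges. This gives three edge-disjoint Hamiltonian cycles, and the remaining edges form a perfect matching.
\end{proof}

\section{Beyond valency seven}

We have not proved Conjecture~\ref{c:alspach} in general, and $k=4$ is now its first open case. The graphs $F_{q,\phi}$, which can be defined for $F$ of any even valency $2d$, show where new ideas are needed.

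A frame for such a graph would contain two edges from each of $d$ Hamiltonian cycles, and its leading edges would form a matching. For $d=2$ a frame can be found greedily in all but a few small layers, which is why the exceptions above can be treated by hand. When $F$ is nearly complete, however, the frame has to cover nearly every vertex. Moreover, a Hamiltonian decomposition of $F_{q,\phi}$ restricts to a partition of $F$ into $d+1$ linear forests, so it already implies the linear arboricity conjecture \cite{AEH} for $F$. The following special case therefore seems a natural next step.

\begin{prb}
Let $F$ be a connected Cayley graph of even valency of a finite abelian group $\Delta$. Does $F_{q,\phi}$ have a Hamiltonian decomposition for every $\phi\in\Delta$ and every sufficiently large $q$?
\end{prb}

\end{document}
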